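\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\N}{\mathrm{N}_{E/F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\triv}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

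\title{A short proof of the completeness of intertwining periods in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Matringe conjectured that, for unimodular symmetric pairs, local intertwining periods account for all invariant linear forms on representations induced from square-integrable ones. They proved this case by case for $p$-adic pairs attached to $\SL_2$. We give one short argument, valid for every $p$-adic symmetric pair $(G,H)$ with $G$ of semi-simple split rank one and for every irreducible inducing representation. It requires no knowledge of multiplicities, and those for $\SL_2$ follow from it. Two points in the original statements are corrected.
\end{abstract}

\maketitle

Let $(G,H)$ be a symmetric pair over a $p$-adic field, and let $V$ be a parabolically induced representation of $G$. Integration over the $H$-orbits in the flag variety, followed by meromorphic continuation in the inducing parameter, produces $H$-invariant linear forms on $V$. These are the local intertwining periods, studied in \cite{BD} for open orbits and in \cite{Mat}, \cite{MO}, \cite{MOY} and \cite{CM} for more general ones. Lu and Matringe \cite{LM} ask whether they exhaust $\Hom_H(V,\BC)$. They check several examples of higher rank against known results, and we do not return to those. They then prove their conjecture for the Galois, linear and twisted linear models of $\SL_2$ \cite[Theorems 8.3 and 8.5]{LM}. These two theorems are our subject.

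The method of \cite{LM} is to construct periods and to compare their number with the dimension of $\Hom_H(V,\BC)$. In the Galois case this dimension is taken from Anandavardhanan and Prasad \cite{AP}, and the poles of the periods are located by passing to $\GL_2$ and applying results of \cite{Mat} and \cite{MatZ}. In the linear case the last upper bound comes from the uniqueness of twisted toric periods on the Steinberg representation of $\GL_2$.

We use none of this. We start from an arbitrary invariant form $L$, take the period that agrees with $L$ on the open orbits, and observe that \emph{the existence of $L$ prevents this period from having a pole}. What is left after subtracting it from $L$ is a closed period. This proves completeness for all $G$ of semi-simple split rank one (Theorem \ref{thm main}).

The ingredients have a history. Killing the contribution of the boundary by the action of a central element of the Levi subgroup is the method of Blanc and Delorme \cite{BD}, which Chen and Matringe \cite{CM} have recently used to obtain explicit denominators for general intertwining periods. Our Lemma \ref{lm key} is an elementary instance of it. That polar parts live on the boundary is a familiar remark, see \cite[Section 6]{FLO} and \cite[Section 7]{LM}. What we add is to apply the identity that gives the denominator to the unknown form $L$ as well. The model for this step is the classical proof that $d^\times x$ does not extend to an $F^\times$-invariant distribution on $F$, in Weil's reading of Tate's thesis \cite{Weil}.

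Two assertions of \cite{LM} cannot be kept as printed. First, the definitions there regularize one orbit at a time, whereas the proof for the trivial character of $E^\times$ in the Galois case uses a sum over two orbits. Such a sum is unavoidable. We prove the theorem with sums for all characters, and in its literal form for all but this one, where that form is false. Second, for the split torus of $\SL_2(F)$ the multiplicity jumps at the character $|\ |_F^{-1}$, but not at $|\ |_F$.

Section \ref{sec pairs} collects standard facts on orbits, and Section \ref{sec problem} recalls the periods and the conjecture. The proof occupies Section \ref{sec proof}. In Section \ref{sec SL} we specialize to $\SL_2$ and compute the multiplicities.

\tableofcontents

\section{Symmetric pairs and their orbits in rank one}\label{sec pairs}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\CO_F$ and residue field of cardinality $q$. Let $G$ be the group of $F$-points of a connected reductive group of semi-simple $F$-rank one, $\theta$ an $F$-rational involution of $G$, and $H=G^\theta$. We fix a proper parabolic subgroup $P=MN$, and write $A_M$ for the maximal split torus in the center of $M$. The modulus character of a group $Q$ is denoted by $\delta_Q$. For $u\in G$ we put
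\[\theta_u=\Ad(u)\circ\theta\circ\Ad(u)^{-1},\qquad P_u=P\cap uHu^{-1},\qquad \delta_u=\delta_{P_u}\,\delta_P^{-1/2}|_{P_u}.\]

By \cite[Proposition 6.15 and Lemma 2.4]{HW}, the set $P\backslash G/H$ is finite and has a system of representatives $R$ such that $\theta_u(M)=M$ for all $u\in R$. As the rank is one, $\theta_u(P)$ is either opposite to $P$ or equal to $P$, and we write $R=R_\op\sqcup R_\cl$ accordingly. The double coset $PuH$ is open for $u\in R_\op$ and closed for $u\in R_\cl$ \cite[Propositions 13.3 and 13.4]{HW}. We set $\Omega=\bigcup_{u\in R_\op}PuH$.

\begin{lem}\label{lm orbits}
If $u\in R_\op$, then $\delta_P$ and $\delta_u$ are trivial on $P_u$. If $u\in R_\cl$, then there is $a_u\in A_M\cap P_u$ with $\delta_P(a_u)\neq 1$. In particular $R_\cl$ is empty when $H$ is compact.
\end{lem}
\begin{proof}
In the first case $P_u=M^{\theta_u}$ is reductive, hence unimodular, and $\delta_P\circ\theta_u=\delta_P^{-1}$ on $M$. In the second case $\delta_P\circ\theta_u=\delta_P$, and we take $a_u=b\,\theta_u(b)$ for any $b\in A_M$ with $\delta_P(b)\neq1$.
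\end{proof}

Let $\tau$ be any smooth representation of $M$, admissible or not, inflated to $P$. We denote by $I(\tau)$ the normalized induced representation, on which $G$ acts by right translation $\rho$, and by $I(\tau)_\Omega$ the $H$-submodule of functions supported in $\Omega$. For $\ell_u\in\Hom_{P_u}(\tau,\delta_u)$ and $f\in I(\tau)$, consider
\begin{equation}\label{eq int}
\int_{(u^{-1}Pu\cap H)\backslash H}\ell_u(f(uh))\,dh.
\end{equation}
The $H$-modules $I(\tau)_\Omega$ and $I(\tau)/I(\tau)_\Omega$ are direct sums, indexed by $R_\op$ and $R_\cl$ respectively, of representations compactly induced from the groups $u^{-1}Pu\cap H$. Frobenius reciprocity for compact induction \cite[2.29]{BZ} therefore reads as follows. All the integrals in it are over compact sets.

\begin{fct}\label{fact frob}
\begin{enumerate}
\item[(a)] The $H$-invariant linear forms on $I(\tau)_\Omega$ are the sums over $u\in R_\op$ of integrals \eqref{eq int}.
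\item[(b)] The $H$-invariant linear forms on $I(\tau)$ that vanish on $I(\tau)_\Omega$ are the sums over $u\in R_\cl$ of integrals \eqref{eq int}.
\end{enumerate}
In both cases the form determines the $\ell_u$.
\end{fct}

\section{Statement of the problem}\label{sec problem}

Let $\sigma$ be an irreducible smooth representation of $M$, with central character $\omega_\sigma$. We put $V=I(\sigma)$ and
\[\CL_u=\Hom_{P_u}(\sigma,\delta_u),\qquad \CL_\op=\bigoplus_{u\in R_\op}\CL_u,\qquad \CL_\cl=\bigoplus_{u\in R_\cl}\CL_u.\]
These last spaces have finite dimension, because $M$ is compact modulo its center.

Let $A=\BC[q^s,q^{-s}]$, a ring of entire functions of $s$. Let $\sigma_A$ be the smooth representation of $M$ on $\sigma\otimes A$ in which $m$ acts by $\sigma(m)\otimes\delta_P(m)^s$, and put $\CV=I(\sigma_A)$. An element $\varphi\in\CV$ is a family of vectors $\varphi_s\in I(\sigma\otimes\delta_P^s)$, and we call it a section. If $K$ is a compact open subgroup with $G=PK$, restriction to $K$ identifies $\CV$ with $V\otimes A$, the usual flat sections being the $f\otimes 1$. Hence the $G$-map $\varphi\mapsto\varphi_0$ sends $\CV$ onto $V$ and $\CV_\Omega$ onto $V_\Omega$, and its kernel is $(q^s-1)\CV$.

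For $\ell'\in\CL_\cl$, the \emph{closed period} $C_{\ell'}\in\Hom_H(V,\BC)$ is the form given by Fact \ref{fact frob}(b). For $\ell=(\ell_u)\in\CL_\op$, the \emph{open period} is
\[J_\ell(s,\varphi)=\sum_{u\in R_\op}\int_{(u^{-1}Pu\cap H)\backslash H}\ell_u(\varphi_s(uh))\,dh,\qquad\varphi\in\CV.\]
The integrands make sense by Lemma \ref{lm orbits}. The integrals converge absolutely when $\re(s)$ exceeds a constant independent of $\varphi$ (\cite{BD}, \cite{MOY}); for $\SL_2$ this will also be visible in Section \ref{sec SL}. If $\varphi\in\CV_\Omega$ they are finite sums, so that $J_\ell(s,\varphi)$ is entire.

The map $\varphi\mapsto J_\ell(s,\varphi)$ is $A$-linear and $H$-invariant. It is known to continue meromorphically, and we shall prove this again. Its leading Laurent coefficient at $s=0$ kills $(q^s-1)\CV$, so it is an element of $\Hom_H(V,\BC)$, called a \emph{regularized period}. If $J_\ell(s,\varphi)$ is holomorphic at $0$ for all $\varphi$, we say that $J_\ell$ is holomorphic at $0$, and we write $J_\ell(0)\in\Hom_H(V,\BC)$ for its value.

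\begin{df}\label{df spaces}
Let $\Hom_H^*(V,\BC)$ be the span of the closed periods and the regularized periods. Let $\Hom_H^\hol(V,\BC)\subseteq\Hom_H^*(V,\BC)$ be the span of the closed periods and the forms $J_\ell(0)$ with $J_\ell$ holomorphic at $0$.
\end{df}

The conjecture of \cite{LM} concerns unimodular pairs, for which every $\delta_u$ is trivial. It is a tautology for the parabolic subgroup $G$, and for $P$ it says the following.

\begin{conjecture}[Lu--Matringe]
Suppose that $\sigma$ is square-integrable. Then:
\begin{enumerate}
\item[(i)] $\Hom_H(V,\BC)=\Hom_H^*(V,\BC)$;
\item[(ii)] after the integral over each orbit is multiplied by a suitable meromorphic normalizing factor, the values at $0$ of the periods holomorphic there span $\Hom_H(V,\BC)$.
\end{enumerate}
\end{conjecture}

Both parts follow from the equality $\Hom_H(V,\BC)=\Hom_H^\hol(V,\BC)$, with all normalizing factors equal to $1$.

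\begin{rem}\label{rem strict}
We allow $\ell$ to have several nonzero components, as does the proof of \cite[Theorem 8.3]{LM}. The definitions in \cite[Section 2]{LM} only allow $\ell$ to lie in a single $\CL_u$. When (i) or (ii) holds under this restriction, we say that it holds \emph{orbit by orbit}. Corollary \ref{cor res} determines when this happens.
\end{rem}

\begin{rem}
In \cite{LM} one may also deform $\sigma$ by the unramified characters of $G$ whose exponent is $\theta$-anti-invariant. They are trivial on $H$, so they multiply \eqref{eq int} by their value at $u$ and give nothing new. For $\SL_2$ there is no such parameter.
\end{rem}

\section{Poles and completeness of intertwining periods}\label{sec proof}

Let $\CV(H)$ be the span of the sections $\rho(h)\varphi-\varphi$, for $h\in H$ and $\varphi\in\CV$.

\begin{lem}\label{lm key}
There is a nonzero $d\in A$, all of whose zeros are simple, such that
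\[d\,\CV\subseteq\CV_\Omega+\CV(H).\]
\end{lem}
\begin{proof}
For $u\in R_\cl$, the element $a_u$ of Lemma \ref{lm orbits} acts on $\sigma_A$ as multiplication by $\omega_\sigma(a_u)\delta_P(a_u)^s$. Hence every element of $\Hom_{P_u}(\sigma_A,\delta_u)$ vanishes on $d_u\sigma_A$, where
\[d_u(s)=\omega_\sigma(a_u)\,\delta_P(a_u)^s-\delta_u(a_u).\]
In the variable $t=q^s$, this has the form $ct^n-c'$ with $c$, $c'$ and $n$ nonzero, so its roots are simple. Let $d$ be a least common multiple of the $d_u$ in $A=\BC[t,t^{-1}]$, with $d=1$ if $R_\cl$ is empty. Its zeros are simple too, in $t$ and therefore in $s$. By Fact \ref{fact frob}(b) for $\tau=\sigma_A$, every $\BC$-linear form on $\CV$ that vanishes on $\CV_\Omega+\CV(H)$ vanishes on $d\,\CV$. This is the desired inclusion.
\end{proof}

\begin{thm}\label{thm main}
The open periods continue meromorphically to $\BC$, with at most simple poles. Every $L\in\Hom_H(V,\BC)$ can be written
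\[L=J_\ell(0)+C_{\ell'}\]
for a unique pair $(\ell,\ell')\in\CL_\op\times\CL_\cl$ such that $J_\ell$ is holomorphic at $0$. In particular
\begin{equation}\label{eq complete}
\Hom_H(V,\BC)=\Hom_H^\hol(V,\BC)=\Hom_H^*(V,\BC).
\end{equation}
\end{thm}
\begin{proof}
Let $\varphi\in\CV$. By Lemma \ref{lm key} there is $\psi\in\CV_\Omega$ with $d\varphi-\psi\in\CV(H)$. For any $\ell\in\CL_\op$ and large $\re(s)$, the invariance of $J_\ell$ gives
\begin{equation}\label{eq J}
d(s)\,J_\ell(s,\varphi)=J_\ell(s,\psi).
\end{equation}
The right hand side is entire, which proves the first assertion. In the same way, the invariance of $L$ gives
\begin{equation}\label{eq L}
d(0)\,L(\varphi_0)=L(\psi_0).
\end{equation}

Now let $\ell\in\CL_\op$ be the element attached to $L|_{V_\Omega}$ by Fact \ref{fact frob}(a). It does not depend on $\varphi$, and $J_\ell(0,\psi)=L(\psi_0)$. If $d(0)\neq0$, then $J_\ell(s,\varphi)$ is holomorphic at $0$ by \eqref{eq J}. If $d(0)=0$, then $J_\ell(0,\psi)=0$ by \eqref{eq L}; since the zero of $d$ is simple, \eqref{eq J} shows again that $J_\ell(s,\varphi)$ is holomorphic at $0$.

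Thus $J_\ell$ is holomorphic at $0$. The invariant form $L-J_\ell(0)$ vanishes on $V_\Omega$, so it is a closed period $C_{\ell'}$ by Fact \ref{fact frob}(b). In any such decomposition $\ell$ is determined by $L|_{V_\Omega}$, and then $\ell'$ is determined as well.
\end{proof}

This proves the conjecture in rank one, without assuming that the pair is unimodular or that $\sigma$ is unitary. It remains to count. The residue of $J_\ell$ at $0$ is an invariant form on $V$ that vanishes on $V_\Omega$, hence a closed period. We thus have a linear map
\[\Res:\CL_\op\to\CL_\cl,\]
and $J_\ell$ is holomorphic at $0$ exactly when $\ell\in\ker\Res$.

\begin{cor}\label{cor res}
One has
\[\dim\Hom_H(V,\BC)=\dim\CL_\op+\dim\CL_\cl-\rk\Res.\]
Each of (i) and (ii) holds orbit by orbit if and only if $\ker\Res$ is the sum of its intersections with the $\CL_u$, $u\in R_\op$. This is the case when $\Res=0$, for example when $H$ is compact.
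\end{cor}
\begin{proof}
Theorem \ref{thm main} identifies $\Hom_H(V,\BC)$ with $\ker\Res\oplus\CL_\cl$, whence the formula. For $u\in R_\op$ and $\ell\neq0$ in $\CL_u$, the leading coefficient of $J_\ell$ is $J_\ell(0)$ if $\ell\in\ker\Res$, and is a closed period otherwise. So the periods regularized orbit by orbit span
\[\bigoplus_{u\in R_\op}(\CL_u\cap\ker\Res)\oplus\CL_\cl.\]
Normalizing factors equal to $1$ give this same space. Other factors give no more, since the value at $0$ of a holomorphic multiple of $J_\ell$ is proportional to the leading coefficient of $J_\ell$. Finally, if $H$ is compact then $\CL_\cl=0$ by Lemma \ref{lm orbits}.
\end{proof}

\section{The pairs attached to $\SL_2$}\label{sec SL}

Let $E=F[\iota]$ be a quadratic extension of $F$ with $\iota^2\in F$. We write $\omega_{E/F}$ for its quadratic character and $E^1$ for the kernel of the norm $\N$.

Let $k$ be $F$ or $E$, let $G=\SL_2(k)$ be viewed as a group over $F$, and let $P$ be its upper triangular subgroup. A character $\chi$ of $k^\times$ defines the character $\diag(t,t^{-1})\mapsto\chi(t)$ of $M$. Taking the bottom row of a matrix, we regard sections as locally constant $A$-valued functions on $k^2\setminus\{0\}$ such that
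\begin{equation}\label{eq homog}
\varphi_s(tv)=\chi(t)^{-1}|t|_k^{-1-2s}\varphi_s(v),\qquad t\in k^\times.
\end{equation}
The double cosets become the $H$-orbits on $\mathbb{P}^1(k)$, and $R_\cl$ corresponds to the orbits of points fixed by $\theta$.

\subsection{The Galois models}

\begin{thm}\label{thm galois}
Let $G=\SL_2(E)$, and let $H$ be either a $\GL_2(E)$-conjugate of $\SL_2(F)$, or $\SL_1(D)$ for a quaternion division algebra $D$ over $F$ contained in $\mathcal{M}_2(E)$. Then \eqref{eq complete} holds for $V=I(\chi)$, for every character $\chi$ of $E^\times$. Statements (i) and (ii) even hold orbit by orbit, except precisely when $H$ is conjugate to $\SL_2(F)$ and $\chi=\triv$. For $H$ conjugate to $\SL_2(F)$,
\[\dim\Hom_H(I(\chi),\BC)=\begin{cases}
2&\text{if }\chi=\triv,\\
3&\text{if }\chi\neq\triv\text{ is trivial on both }E^1\text{ and }F^\times,\\
2&\text{if }\chi\text{ is trivial on }E^1\text{ but not on }F^\times,\\
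1&\text{if }\chi\text{ is trivial on }F^\times\text{ but not on }E^1,\\
0&\text{otherwise.}
\end{cases}\]
\end{thm}
\begin{proof}
The first assertion is Theorem \ref{thm main}, and Corollary \ref{cor res} settles the compact group $\SL_1(D)$. Since $\GL_2(E)$ acts on the functions \eqref{eq homog} by right translation, we may assume for the rest that $H=\SL_2(F)$.

The closed orbit is $\mathbb{P}^1(F)$. For it $\delta_u$ is trivial, because $|t|_E=|t|_F^2$ on $F^\times$. So $\CL_\cl$ is a line if $\chi|_{F^\times}=\triv$, with closed period $f\mapsto\int_Ff(x,1)\,dx$, and is zero otherwise.

The other points are the $(z:1)$ with $z=x+\iota y$ and $y\neq0$. An element of $H$ with second column ${}^t(b,b')$ divides $y$ by $\N(bz+b')$, and $bz+b'$ can be any element of $E^\times$. As $H$ also translates $x$, there are two open orbits
\[\Omega_\epsilon=\{x+\iota y:\ y\in\epsilon\,\N(E^\times)\},\qquad\epsilon\in F^\times/\N(E^\times).\]
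The stabilizer of $(z:1)$ consists of the multiplications by $t\in E^1$, written in the $F$-basis $(z,1)$ of $E$. Hence each open orbit contributes a line to $\CL_\op$ if $\chi|_{E^1}=\triv$, and $\CL_\op=0$ otherwise.

Suppose that $\chi|_{E^1}=\triv$, and write $\chi=\mu\circ\N$ for a character $\mu$ of $F^\times$. For $v=(v_1,v_2)\in E^2$, let $y(v)$ be the coefficient of $\iota$ in $v_1\overline{v_2}$. It is $H$-invariant, and $\varphi_s(v)\mu(y(v))|y(v)|_F^{1+2s}$ depends only on the line $Ev$. The invariant measure on $\Omega_\epsilon$ is $|y|_F^{-2}dx\,dy$. So, up to a unit of $A$, the period over $\Omega_\epsilon$ is
\[J_\epsilon(s,\varphi)=\int_{\Omega_\epsilon}\varphi_s(x+\iota y,1)\,\mu(y)|y|_F^{2s-1}\,dx\,dy.\]
For large $\re(s)$ this is the integral of a continuous density on $\mathbb{P}^1(E)$, so it converges. Its residue is a closed period, and can therefore be tested on a single section with $\int_F\varphi_0(x,1)\,dx\neq0$. Take for $z\mapsto\varphi_s(z,1)$ the characteristic function of $\CO_F+\iota\CO_F$, and give $\CO_F$ volume $1$. Then
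\[J_\epsilon(s,\varphi)=\frac12\int_{\CO_F}\bigl(1+\omega_{E/F}(\epsilon y)\bigr)\mu(y)|y|_F^{2s-1}\,dy.\]
For a character $\nu$ of $F^\times$, the integral $\int_{\CO_F}\nu(y)|y|_F^{2s-1}dy$ vanishes if $\nu$ is ramified and is a geometric series otherwise; it has a pole at $0$ exactly when $\nu=\triv$. So $J_\epsilon$ has a pole at $0$ if and only if $\mu\in\{\triv,\omega_{E/F}\}$, that is, if and only if $\chi=\triv$.

Thus $\Res=0$ for $\chi\neq\triv$. For $\chi=\triv$ it has rank one, and its kernel is a line contained in neither summand of $\CL_\op$. Corollary \ref{cor res} gives all the remaining assertions.
\end{proof}

\begin{rem}
These multiplicities are those of \cite{AP}, which are an input in \cite{LM}. For $\chi=\triv$, the periods regularized orbit by orbit are all proportional to the closed period. The missing form is the value at $0$ of the difference of the two integrals $J_\epsilon$, taken with $\mu=\triv$.
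\end{rem}

\subsection{The linear and twisted linear models}

Let $T$ be the diagonal torus of $\SL_2(F)$, and view $E^1$ inside $\SL_2(F)$ through an embedding of $E$ in $\mathcal{M}_2(F)$. We put $r=|F^\times/(F^\times)^2|$.

\begin{thm}\label{thm linear}
Let $G=\SL_2(F)$, and let $H$ be $T$ or $E^1$. Then \eqref{eq complete} holds for $V=I(\chi)$, for every character $\chi$ of $F^\times$. Statements (i) and (ii) even hold orbit by orbit, except precisely when $H=T$ and $\chi=|\ |_F^{-1}$; in particular they do so for all unitary $\chi$. Moreover
\[\dim\Hom_T(I(\chi),\BC)=\begin{cases}
0&\text{if }\chi(-1)=-1,\\
r+1&\text{if }\chi=|\ |_F^{-1},\\
r&\text{otherwise.}
\end{cases}\]
\end{thm}
\begin{proof}
Again the first assertion is Theorem \ref{thm main}, and Corollary \ref{cor res} settles the compact group $E^1$. Let $H=T$.

The closed orbits are the points $(0:1)$ and $(1:0)$. By \eqref{eq homog}, the element $\diag(a,a^{-1})$ multiplies $f(0,1)$ by $\chi(a)|a|_F$, and $f(1,0)$ by the inverse of this number. So $\dim\CL_\cl=2$ if $\chi=|\ |_F^{-1}$, and otherwise $\CL_\cl=0$ and $\Res=0$.

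The open orbits are those of the points $(\epsilon:1)$, for $\epsilon$ in a system of representatives of $F^\times/(F^\times)^2$, and their stabilizer is $\{\pm1\}$. So $\dim\CL_\op=r$ if $\chi(-1)=1$, and $\CL_\op=0$ otherwise. The open periods are
\[J_\epsilon(s,\varphi)=\int_{F^\times}\varphi_s(\epsilon a,a^{-1})\,d^\times a.\]
By \eqref{eq homog} and local constancy, the integrand is equal to
\[\chi(a)|a|_F^{1+2s}\varphi_s(0,1)\quad\text{and}\quad\chi(\epsilon a)^{-1}|\epsilon a|_F^{-1-2s}\varphi_s(1,0)\]
for small and for large $|a|_F$ respectively. Both tails are geometric series, convergent for large $\re(s)$. When $\chi=|\ |_F^{-1}$, summing them gives the residue
\[\frac{\mathrm{vol}(\CO_F^\times)}{2\log q}\bigl(\varphi_0(0,1)+\varphi_0(1,0)\bigr)\]
at $s=0$. This form is nonzero and independent of $\epsilon$. So $\Res$ has rank one, and its kernel, of dimension $r-1>0$, meets each summand of $\CL_\op$ trivially. We conclude by Corollary \ref{cor res}.
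\end{proof}

\begin{rem}
In \cite[Theorem 8.5]{LM} the value $r+1$ is also asserted for $\chi=|\ |_F$. This comes from the second Tate integral in the proof given there, whose exponent should be $s+1$ and not $s-1$. For $\chi=|\ |_F$ neither closed orbit carries an invariant form, so Fact \ref{fact frob} alone already bounds the dimension by $r$.
\end{rem}

\end{document}
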